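\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newcommand{\FPNP}{\ensuremath{\mathrm{FP}^{\mathrm{NP}}}}

\title{Trading cycles and the complexity of finding Pareto-optimal partitions in additively separable hedonic games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an additively separable hedonic game every agent assigns a value to every other agent, and her utility in a coalition is the total value of its members. A Pareto-optimal partition always exists. In 2010 Aziz, Brandt and Seedig showed how to find one in polynomial time when no value is zero, and left the general case open. We settle their question by proving that finding a Pareto-optimal partition is strongly NP-hard, and \FPNP-complete when the values are given in binary. We also classify the problem for every fixed set of admissible values. It is NP-hard if the set contains a positive number, a negative number and zero, as $\{-1,0,1\}$ does, and it is polynomial otherwise. Both reductions use a Top Trading Cycle argument to show that every Pareto-optimal partition has to deal with a copy of the hard instance. On the positive side, we show that serial dictatorship is efficient whenever nobody likes an agent who is indifferent to her, and also under lexicographic preferences.
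\end{abstract}

\section{Introduction}

Dr\`eze and Greenberg \cite{DG} initiated the study of hedonic coalition formation, where a set of agents has to be split into groups and the agents care about who is in their own group. A standard succinct model is the \emph{additively separable hedonic game} \cite{BKS,BJ}. Here each agent has a positive, negative or zero value for each of the others, and evaluates a coalition by adding up these values. The basic efficiency requirement for a partition is \emph{Pareto-optimality}: it should be impossible to make someone better off without harming anyone.

This paper is about the complexity of finding one Pareto-optimal partition, with no further requirement. Aziz, Brandt and Seedig \cite{ABS10,ABS13} gave a polynomial algorithm for games without zero values, and stated the general case as an open problem \cite[Section 6]{ABS10}. Bullinger \cite{Bul} later solved the games where zero values are mutual. To our knowledge, neither an efficient algorithm nor NP-hardness has been established for general games.

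Why is the question difficult? Checking whether a \emph{given} partition is Pareto-optimal is co-NP-complete \cite{ABS10}, but an algorithm is free to avoid the partitions that are hard to check. It may let any agent choose her favourite coalition, then let a second agent choose, and so on, in whatever order is convenient. Indeed, for games without zero values checking is hard and finding is easy. A hardness proof must control all Pareto-optimal partitions at once, including the very unfair ones.

What do trading cycles have to do with it? We build on the work of Bir\'o and Cs\'aji \cite{BC} on multiple partners matching under lexicographic preferences. Their algorithms rest on the fact that Gale's Top Trading Cycle (TTC) argument \cite{SS} still works for agents who hold bundles: if everybody points to somebody, then there is a cycle, and along it each agent can obtain something that she ranks higher than what she gives up. We use this argument inside a reduction. We arrange many copies of a hard instance cyclically, so that an agent can escape her own copy only by holding an item that another agent wants. If all of them escape, then they can trade along a cycle. When no such trade is left, some agent faces her copy in full.

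\subsection{Related literature}

The closest works are \cite{ABS10,ABS13,Bul}. Besides the results above, Aziz, Brandt and Seedig proved that finding a partition that is both Pareto-optimal and individually rational is weakly NP-hard, and Bullinger proved NP-hardness of this combination for symmetric games. The extra requirement is essential in the latter result, as Pareto-optimality alone is tractable for symmetric games \cite{Bul}.

Aziz, Brandt and Harrenstein \cite{ABH} developed a general method for proving that Pareto-optimal partitions are hard to find. It starts from the hardness of finding a \emph{perfect} partition, in which everybody is in one of her best coalitions. This method does not apply to additively separable games. There a perfect partition exists exactly if no connected component of the graph of positive values spans a negative value, which is easy to test.

Stability in these games is better understood. Deciding the existence of a Nash stable partition is NP-complete \cite{SD}, and the same question is $\Sigma_2^p$-complete for the core \cite{Woe}, the strict core \cite{Pet} and popularity \cite{BG}. Games with friends, enemies and neutral agents were studied by Ohta et al.\ \cite{Ohta}.

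Besides trading cycles, we borrow the plan of a proof from \cite[Section 4.3]{BC}. There the hardness of finding a complete Pareto-optimal matching is shown by forcing a single candidate, which is dominated if and only if a hard instance has a solution. The candidate is forced by completeness. We have no such side constraint, and trading cycles take over its role. The connection between Pareto-optimality and the absence of trading cycles is itself classical, see e.g.\ \cite{ACMM}. Our second reduction also uses the parabola construction of Sidon sets, which goes back to Erd\H{o}s and Tur\'an \cite{ET}.

\subsection{Our contribution}

In Section \ref{sec:trading} we introduce the games used in our reductions and prove the trading lemma. Section \ref{sec:hardness} contains the main results. We prove that finding a Pareto-optimal partition is \FPNP-complete and strongly NP-hard (Theorem \ref{th:main}). So in general it is as hard as maximising the sum of the utilities. Then we prove NP-hardness for games with values in $\{-\beta,0,\alpha\}$, for any fixed $\alpha,\beta>0$ (Theorem \ref{th:three}). In Section \ref{sec:easy} we record two tractable cases with short proofs, and derive the classification for all fixed sets of values (Theorem \ref{th:dich}).

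\section{Preliminaries}

An \emph{additively separable hedonic game}, or \emph{game} for short, consists of a finite set $N$ of agents and an integer $v_i(j)$ for every ordered pair of distinct agents. We put $v_i(i)=0$ and $v_i(S)=\sum_{j\in S}v_i(j)$. Agent $j$ is a \emph{friend} of $i$ if $v_i(j)>0$, and an \emph{enemy} of $i$ if $v_i(j)<0$. These relations need not be symmetric.

For a partition $\pi$ of $N$ we write $\pi(i)$ for the coalition containing $i$, and $u_i(\pi)=v_i(\pi(i))$ for her utility. A partition $\pi'$ \emph{dominates} $\pi$ if $u_i(\pi')\ge u_i(\pi)$ for all $i$, with at least one strict inequality. A partition is \emph{Pareto-optimal} if no partition dominates it, and \emph{individually rational} if all utilities are non-negative.

The class \FPNP\ consists of the functions computable in polynomial time with an NP oracle. We call a search problem \emph{\FPNP-complete} if a solution can be found in this way, and for every $f\in\FPNP$ there are polynomial time functions $g,h$ such that $f(x)=h(x,y)$ for \emph{every} solution $y$ of the instance $g(x)$. These are the metric reductions of Krentel. We use his theorem \cite{Kre} (see also \cite[Chapter 17]{Pap}) that the following problem is \FPNP-complete: given clauses with positive integer weights in binary, compute the largest total weight of clauses that can be satisfied simultaneously.

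It follows that computing the maximum weight of an independent set in a graph is \FPNP-complete too. Indeed, take a vertex for each occurrence of a literal, give it the weight of its clause, and join two occurrences if they are in the same clause or are complementary.

\subsection*{An example for checking versus finding}

Let $G$ be a graph and $k$ a positive integer. For each vertex $a$ of $G$ we take two agents $a$ and $o_a$, and we add two more agents $z$ and $p$. The non-zero values are the following.

\begin{center}
\begin{tabular}{rl}
$a:$ & $3$ for $o_a$, and $-4$ for $p$ and for each neighbour of $a$ in $G$,\\
$z:$ & $2$ for each $o_a$, and $2k-1$ for $p$.
\end{tabular}
\end{center}

Consider the partition into the pairs $\{a,o_a\}$ and $\{z,p\}$. In a dominating partition each $a$ must stay with $o_a$ and avoid her enemies. So only $z$ can gain, and only by giving up $p$ and collecting at least $k$ of the pairs $\{a,o_a\}$ with pairwise non-adjacent vertices $a$. Hence the partition is Pareto-optimal if and only if $G$ has no independent set of size $k$.

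Nevertheless, it is trivial to find a Pareto-optimal partition here: put $z$ together with $p$ and all the $o_a$, and leave the others alone. Our reductions close this escape by letting every active agent play both the role of $z$ and the role of $a$.

\section{Trading games}\label{sec:trading}

Let $D$ be a directed graph without loops or parallel arcs on a non-empty set $A$. A \emph{trading game} on $D$ has two kinds of agents. The \emph{traders} are the elements of $A$. The \emph{objects} are one \emph{item} $o_{ab}$ for each arc $ab$, and one or more \emph{prizes} for each trader. We call $a$ the \emph{tail} of $o_{ab}$, and say that $o_{ab}$ is an \emph{out-item} of $a$ and an \emph{in-item} of $b$. The values must satisfy three conditions.

\begin{itemize}
\item[(T1)] Objects have value $0$ for everybody.
\item[(T2)] The friends of a trader are exactly her prizes, in-items and out-items.
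\item[(T3)] A trader values each of her out-items at least as highly as each of her in-items.
\end{itemize}

A trader is nobody's friend, so she harms nobody by leaving a coalition. Therefore every Pareto-optimal partition of a trading game is individually rational.

An \emph{allocation} is a family $X=(X_a)_{a\in A}$ of pairwise disjoint sets, where $X_a$ consists of friends of $a$. We identify it with the partition that consists of the coalitions $\{a\}\cup X_a$ and of singletons for the remaining objects. An allocation is \emph{complete} if every object is in some $X_a$. In a complete allocation each trader holds all her prizes, and each item $o_{ab}$ is held by $a$ or by $b$.

\begin{Lemma}\label{lem:ttc}
For every allocation $X$ of a trading game there are a complete allocation $Y$ and a trader $z$ such that $v_a(Y_a)\ge v_a(X_a)$ for all traders $a$, and $o_{az}\in Y_a$ for every arc $az$ of $D$.
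\end{Lemma}

\begin{proof}
Every object is a friend of some trader, so $X$ can be extended to a complete allocation. Among the complete allocations $Y$ with $v_a(Y_a)\ge v_a(X_a)$ for all $a$, choose one in which as many items as possible are held by their tails.

Suppose that every trader holds an in-item. Let each trader choose one such item and point to its tail. The pointers contain a cycle. Let every trader on the cycle hand her chosen item to the trader she points to. Each of them loses one in-item and gains one out-item, so by (T3) nobody is worse off. But more items are now held by their tails, contradicting the choice of $Y$.

So some trader $z$ holds no in-item. As $Y$ is complete, all her in-items are held by their tails.
\end{proof}

\section{Hardness results}\label{sec:hardness}

\subsection{Finding a Pareto-optimal partition}

\begin{Th}\label{th:main}
Finding a Pareto-optimal partition of an additively separable hedonic game is \FPNP-complete. It is NP-hard even if the absolute values are bounded by a polynomial in the number of agents.
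\end{Th}

\begin{proof}
A partition that maximises the sum of the utilities is Pareto-optimal. With an NP oracle we can find the maximum by binary search, and then an optimal partition by fixing its encoding bit by bit.

For the hardness, let $G$ be a graph on $\{1,\dots,n\}$ with positive integer vertex weights $w$ of total weight $W$. We construct a game such that a maximum weight independent set of $G$ can be read off from each of its Pareto-optimal partitions.

First we define a weighted graph $H$. Its vertex set is the disjoint union of $k=n+1$ cliques $V_0,\dots,V_n$. The clique $V_0$ is a single vertex $s$ of weight $0$. For $j\ge1$ the clique $V_j$ has two \emph{positive} vertices of weight $w(j)$ and two \emph{negative} vertices of weight $0$. For each edge $jl$ of $G$ we join the positive vertices of $V_j$ to those of $V_l$. We denote the weights in $H$ by $w$ as well. Two vertices of the same sign in the same clique are \emph{twins}.

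A \emph{transversal} is an independent set of $H$ of size $k$. It meets every clique $V_j$, so it contains $s$. The positive vertices of a transversal give an independent set of $G$ of the same weight, and every independent set of $G$ arises in this way. Replacing a vertex of a transversal by its twin gives a transversal of the same weight. Every independent set of $H$ has weight at most $W$.

Now we define a trading game. The traders form four \emph{layers} $A_0,A_1,A_2,A_3$, indexed modulo $4$, and each layer is the vertex set of a copy of $H$. Adjacency, independence, weights and transversals within a layer refer to this copy. The graph $D$ has an arc from every trader of $A_i$ to every trader of $A_{i+1}$. Each trader $a$ has one prize $p_a$. Let $B=W+2$. A trader $a\in A_i$ has the following positive values.

\begin{center}
\begin{tabular}{l|l}
her prize $p_a$ & $kB-1$\\
each out-item $o_{ab}$ & $2B$\\
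each in-item $o_{ca}$ & $B+w(c)$
\end{tabular}
\end{center}

\noindent Her enemies are
\begin{itemize}
\item[(E1)] the traders of $A_i$ adjacent to her, and all out-items of these traders,
\item[(E2)] the traders of $A_{i+2}$,
\item[(E3)] the prizes of the traders of $A_{i+1}$.
\end{itemize}
Every enemy has value $-M$, where $M$ is one more than the sum of all positive values in the game. All other values are $0$. Conditions (T1)--(T3) hold. There are $O(n^2)$ agents, and the absolute values are bounded by a polynomial in $n$ and $W$.

We will use the following observation twice.

\begin{itemize}
\item[($*$)] Let $S$ be a coalition whose set of traders is $I\cup Z$, where $I\subseteq A_i$ and $Z\subseteq A_{i+1}$ are independent. Suppose that every prize in $S$ belongs to a member of $I$, and that every item in $S$ has its tail in $A_{i-1}\cup I\cup Z$. Then no member of $S$ has an enemy in $S$.
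\end{itemize}

Indeed, the traders in $S$ are not enemies of each other. The prizes in $S$ and the items with tail in $A_{i-1}$ are enemies only of traders of $A_{i-1}$. An item with tail in $I\cup Z$ is an enemy only of traders adjacent to its tail, and these are not in $S$.

Let $\pi$ be a Pareto-optimal partition. It is individually rational, so no trader has an enemy in her coalition. Thus $u_a(\pi)=v_a(X_a)$, where $X_a$ denotes the set of friends of $a$ in $\pi(a)$. By (E2) the traders of a coalition lie in one layer or in two consecutive layers, and by (E1) they are independent within each layer. We call a coalition \emph{mixed of type $i$} if it meets both $A_i$ and $A_{i+1}$. By (T2), for distinct traders $a,b$ the sets $X_a$ and $X_b$ can intersect only if $a$ and $b$ are in the same mixed coalition.

\medskip\noindent\emph{Step 1. If $C$ is mixed of type $i$, then $I=C\cap A_i$ is a transversal.}

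Suppose that $|I|\le k-1$, and take $z\in C\cap A_{i+1}$. By (E3), $p_z\notin C$. Let $z$ form a new coalition with $p_z$ and the objects in $X_z\setminus\{o_{az}:a\in I\}$. The objects that she takes from $C$ are not friends of any other member of $C$, and $p_z$ is a friend of $z$ only. So nobody else is harmed. She gains $kB-1$ and loses at most $(k-1)B+W=kB-2$. This contradicts Pareto-optimality.

\medskip\noindent\emph{Step 2. There is a mixed coalition.}

Otherwise $(X_a)_{a\in A}$ is an allocation with the same utilities as $\pi$. Take $Y$ and $z$ from Lemma \ref{lem:ttc}, say $z\in A_{i+1}$, and let $I\subseteq A_i$ be any transversal. In the partition $Y$, merge the coalitions of the traders in $I\cup\{z\}$ and make $p_z$ a singleton. Since $Y_z$ contains no in-item of $z$, the merged coalition satisfies the conditions of ($*$). The members of $I$ keep all their objects. Trader $z$ loses $kB-1$ and gains the items $o_{az}$ for $a\in I$, which are worth at least $kB$ to her. The resulting partition dominates $Y$, and hence $\pi$, a contradiction.

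\medskip\noindent\emph{Step 3. If $C$ is mixed of type $i$, then $I=C\cap A_i$ is a transversal of maximum weight.}

Let $Z=C\cap A_{i+1}$. By Step 1, every mixed coalition of type $j$ contains the copy of $s$ in $A_j$, so there is at most one mixed coalition of each type. Let $R$ be the set of traders of $A_i$ who are in a mixed coalition other than $C$. They all belong to the one of type $i-1$, so $R$ is independent. In particular $R$ does not contain two twins. It does not contain the copy of $s$ in $A_i$ either, as that is in $C$. Therefore, switching to twins where necessary, we find a maximum weight transversal $I^*\subseteq A_i\setminus R$.

Suppose that $w(I^*)>w(I)$. Let $T=I\cup I^*\cup Z$, and for $a\in T$ define
\[
X'_a=\begin{cases}
X_a\cup\{o_{az}:z\in Z\} & \text{if } a\in I^*,\\
X_a & \text{if } a\in I\setminus I^*,\\
\text{the set of out-items of $a$ in } X_a & \text{if } a\in Z.
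\end{cases}
\]
These sets are pairwise disjoint, because traders of the same layer have no common friend, and an out-item of a member of $Z$ is not a friend of any trader in $A_i$. We remove the traders in $T$ and the objects in these sets from their coalitions. From them we form the coalitions $\{a\}\cup X'_a$ for $a\in I\setminus I^*$, and
\[
S=\bigcup_{a\in I^*\cup Z}\bigl(\{a\}\cup X'_a\bigr).
\]
Call the new partition $\pi'$. Observation ($*$) applies to $S$, so nobody is together with an enemy in $\pi'$. We check that $\pi'$ dominates $\pi$.

Let $c\notin T$ be a trader. Every $a\in T$ is either in $C$, whose traders all lie in $T$, or in a coalition of $\pi$ that is not mixed. Hence $X_c\cap X_a=\emptyset$. The items $o_{az}$ with $a\in I^*$ and $z\in Z$ are not friends of $c$. So $c$ keeps $X_c$. Each $a\in I\cup I^*$ keeps $X_a$ by definition.

Finally, let $z\in Z$. Her prize is not in $C$. Every trader in $A_i\setminus I$ is adjacent to a member of $I$, since $I$ meets all the cliques. So by (E1), every in-item of $z$ in $C$ has its tail in $I$. Therefore
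\[
u_z(\pi)\le v_z(X'_z)+kB+w(I)<v_z(X'_z)+kB+w(I^*)=u_z(\pi').
\]
As $Z$ is non-empty, $\pi'$ dominates $\pi$. This contradiction completes Step 3.

\medskip
By Steps 2 and 3, every Pareto-optimal partition has a mixed coalition, and any mixed coalition gives a maximum weight independent set of $G$. This proves \FPNP-hardness. Taking unit weights proves the second statement.
\end{proof}

We remark that finding a partition that is both Pareto-optimal and individually rational is \FPNP-complete as well. The same reduction applies, and for the upper bound one maximises the sum of the utilities over the individually rational partitions.

\subsection{Games with three values}

The previous proof uses very large negative values to keep enemies apart. With values $-1,0,1$, a trader may accept many enemies in return for many shared items. To handle this we make $D$ sparse, and we show that every coalition either reveals a large independent set or can be broken up without harming anyone.

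\begin{Th}\label{th:three}
Let $\alpha$ and $\beta$ be fixed positive integers. Finding a Pareto-optimal partition is NP-hard for games with all values in $\{-\beta,0,\alpha\}$.
\end{Th}

\begin{proof}
After scaling we may work with the values $-\gamma,0,1$, where $\gamma=\beta/\alpha$. Let $r=\lceil1/\gamma\rceil$, so that $r\gamma\ge1$.

We reduce from \textsc{Independent Set}, where we are given a graph $G_0$ and an integer $1\le k\le|V(G_0)|$, and ask whether $G_0$ has an independent set of size $k$. Put
\[
t=r^2+r+1,\qquad L=t(k-1),\qquad P=tk-1=L+r^2+r.
\]
Let $G$ be obtained by replacing each vertex of $G_0$ with $t$ pairwise non-adjacent copies, where copies of adjacent vertices are adjacent. If $G_0$ has an independent set of size $k$, then $G$ has one of size $P+1$. Otherwise every independent set of $G$ has size at most $L$. Let $V(G)=\{1,\dots,n\}$.

\medskip\noindent\emph{The directed graph.}
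Take a prime $q$ with $3n<q\le6n$, and let $\sigma(\ell)=(\ell,\ell^2)\in\mathbb{Z}_q^2$ for $1\le\ell\le3n$. If $\ell\ne\ell'$, then $\sigma(\ell)-\sigma(\ell')$ determines $\ell-\ell'$ and $\ell+\ell'$ modulo $q$. Since $q$ is odd, it determines $\ell$ and $\ell'$.

The traders form three layers $A_i=\{i\}\times\mathbb{Z}_q^2$, where $i\in\{0,1,2\}$, and layer indices are taken modulo $3$. For each trader $(i,x)$ and each $j\in V(G)$ there is an arc with \emph{label} $j$ from $(i,x)$ to $(i+1,x+\sigma(in+j))$. Every trader has $n$ distinct in-neighbours, one for each label. Moreover:

\begin{itemize}
\item[($**$)] Two distinct traders of the same layer have at most one common neighbour in $D$, counting in-neighbours and out-neighbours together.
\end{itemize}

To see this, let the traders be $(i,x)$ and $(i,x')$, and let $j$ and $j'$ be the labels of the arcs joining them to a common neighbour. For an out-neighbour we get $x-x'=\sigma(in+j')-\sigma(in+j)$. For an in-neighbour we get $x-x'=\sigma(hn+j)-\sigma(hn+j')$, where $h\in\{0,1,2\}$ is the index of the preceding layer. The non-zero vector $x-x'$ has at most one representation as $\sigma(\ell)-\sigma(\ell')$. This representation determines which case occurs and what the labels are, and so it determines the neighbour.

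Two distinct traders are \emph{siblings} if they have a common in-neighbour. They are \emph{rivals} if they have a common out-neighbour and the labels of their arcs to it are adjacent in $G$. By ($**$), two in-neighbours of a trader $b$ are never siblings, and they are rivals exactly if the labels of their arcs to $b$ are adjacent.

\medskip\noindent\emph{The game.}
Each trader has $P$ prizes, and she has value $1$ for each of her prizes, in-items and out-items. She has value $-\gamma$ for each of her siblings, for each prize of her rivals, and for each prize of her out-neighbours. All other values are $0$. This is a trading game of polynomial size.

Let $\pi$ be a Pareto-optimal partition. For a trader $a$ we use the following notation.

\begin{center}
\begin{tabular}{r|l}
$d(a)$ & the number of her out-neighbours in $\pi(a)$\\
$s(a)$ & the number of her siblings in $\pi(a)$\\
$e(a)$ & the number of prizes in $\pi(a)$ that are her enemies\\
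$m(a)$ & the number of her own prizes outside $\pi(a)$
\end{tabular}
\end{center}

We call $a$ \emph{crowded} if $d(a)>r$. If she is not crowded, then she is \emph{slack} when $m(a)+\gamma e(a)\ge r$, and \emph{tight} otherwise. A tight trader satisfies
\begin{equation}\label{eq:tight}
m(a)<r\qquad\text{and}\qquad e(a)<r/\gamma\le r^2.
\end{equation}

Let $T(b)$ be the set of tight in-neighbours of $b$ in $\pi(b)$. If $a,a'\in T(b)$ were rivals, then $e(a)\ge P-m(a')>P-r\ge r^2$, contradicting (\ref{eq:tight}). So the labels of the arcs from $T(b)$ to $b$ form an independent set of $G$. Hence, if $|T(b)|>L$ for some $b$, then $G_0$ has an independent set of size $k$. The sets $T(b)$ can be computed from $\pi$ in polynomial time, so it remains to prove the converse.

Suppose that $G_0$ has an independent set of size $k$, but $|T(b)|\le L$ for all $b$. We construct a partition that dominates $\pi$.

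\medskip\noindent\emph{Step 1. There is an allocation $X$ with $v_b(X_b)\ge u_b(\pi)$ for every trader $b$.}

Give every trader all her prizes. If an item $o_{ab}$ is in a coalition of $\pi$ with exactly one of $a$ and $b$, give it to that trader. If it is with both, call it \emph{shared}. A shared item $o_{ab}$ goes to $b$ if $a$ is slack, and to $a$ otherwise. The other items are left unallocated.

Fix a trader $b$. In passing from $\pi$ to $X$ she gains $m(b)+\gamma e(b)+\gamma s(b)$ by recovering her prizes and leaving her enemies. She loses $1$ for each of her shared items that goes to the other end of its arc. There are three kinds of such items:
\begin{itemize}
\item[(i)] in-items with a crowded tail;
\item[(ii)] in-items with a tight tail, of which there are at most $|T(b)|$;
\item[(iii)] out-items, which she loses only if she is slack, and then at most $d(b)\le r$ of them.
\end{itemize}

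Let $c$ be the number of items of kind (i). Each of their tails is in $\pi(b)$ and has at least $r$ out-neighbours there other than $b$. These are siblings of $b$, and by ($**$) different tails give disjoint sets of siblings. Hence $\gamma s(b)\ge\gamma rc\ge c$.

We show that $m(b)+\gamma e(b)$ covers the other two kinds. If $T(b)=\emptyset$, then only kind (iii) occurs, and the claim follows from the definition of a slack trader. Otherwise take $a\in T(b)$. The prizes of $b$ are enemies of $a$, so by (\ref{eq:tight}) fewer than $r^2$ of them are in $\pi(b)$. Therefore
\[
m(b)>P-r^2=L+r\ge|T(b)|+r,
\]
as required.

\medskip\noindent\emph{Step 2. The allocation $X$ is dominated.}

Take $Y$ and $z$ from Lemma \ref{lem:ttc}, say $z\in A_{i+1}$. Let $I\subseteq A_i$ be a set of $P+1$ in-neighbours of $z$ such that the labels of their arcs to $z$ are independent in $G$. In $Y$, merge the coalitions of the traders in $I\cup\{z\}$ and make the prizes of $z$ singletons.

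No two members of $I$ are siblings or rivals. Trader $z$ is not a sibling or a rival of any of them, since she is in another layer. All prizes in the merged coalition belong to members of $I\subseteq A_i$, whereas the out-neighbours of its traders lie in $A_{i+1}\cup A_{i+2}$. So nobody has an enemy in the merged coalition. The members of $I$ keep their objects, and $z$ exchanges $P$ prizes for $P+1$ in-items.

The resulting partition dominates $Y$, so it dominates $X$ and $\pi$. This contradicts the Pareto-optimality of $\pi$.
\end{proof}

\section{Tractable cases}\label{sec:easy}

\subsection{Games without indifferent friends}

In our reductions the traders like objects who are indifferent to them. We show that such pairs are necessary for hardness. Algorithm \ref{alg} is a serial dictatorship, an approach already used for this problem in \cite{ABS10,Bul}. Those papers assume, respectively, that there are no zero values and that $v_i(j)=0$ implies $v_j(i)=0$. The following condition is weaker than both.

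\begin{algorithm}[ht]
\caption{Pareto-optimal partition without indifferent friends}\label{alg}
\begin{algorithmic}
\State $\pi:=\emptyset$, $R:=N$
\While{$R\ne\emptyset$}
\State Choose $i\in R$, and let $S:=\{i\}$, $U:=R\setminus\{i\}$
\While{some $j\in S$ has not had her turn}
\State Move the friends of $j$ in $U$ from $U$ to $S$
\State Delete the enemies of $j$ from $U$, which ends the turn of $j$
\EndWhile
\State $\pi:=\pi\cup\{S\}$, $R:=R\setminus S$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{Th}\label{th:alg}
If $v_i(j)>0$ implies $v_j(i)\ne0$ for all agents $i,j$, then Algorithm \ref{alg} finds a Pareto-optimal partition in $O(|N|^2)$ steps.
\end{Th}

\begin{proof}
Every agent has one turn, which takes $O(|N|)$ steps.

Suppose that $\pi'$ dominates the output $\pi$. Join two agents by an edge if at least one is a friend of the other. Splitting a coalition into its connected components harms nobody, so we may assume that the coalitions of $\pi'$ are connected. We show by induction that each coalition of $\pi$ is a coalition of $\pi'$, which is a contradiction.

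Consider the round that starts with agent $i$, and let $C=\pi'(i)$. By induction $C\subseteq R$, so $S\subseteq C\subseteq S\cup U$ holds at the start. Suppose that it holds just before the turn of $j$. Among the sets between $S$ and $S\cup U$, the best ones for $j$ are exactly those that contain all her friends in $U$ and none of her enemies in $U$. The coalition $\pi(j)$ is such a set. Since $C=\pi'(j)$ is at least as good for her, it is one too. So the inclusions still hold after her turn.

At the end of the round every member of $S$ has value $0$ for every member of $U$. By the assumption, no member of $U$ has a friend in $S$. Thus there is no edge between $S$ and $U$, and $C=S$ by connectivity.
\end{proof}

\subsection{Lexicographic preferences}

The analogue of the preference domain of \cite{BC} is easy as well, by the usual greedy argument. Call a game \emph{lexicographic} if every agent $i$ can list her friends and enemies as $j_1,j_2,\dots$ so that $|v_i(j_l)|>\sum_{h>l}|v_i(j_h)|$ for all $l$. Our reductions leave this domain, since a trader weighs her prizes against the sum of many items.

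\begin{Th}
A Pareto-optimal partition of a lexicographic game can be found in polynomial time.
\end{Th}

\begin{proof}
Each agent requests to be together with each of her friends and apart from each of her enemies. Process the agents one by one, and the requests of each in the order of her list. Accept a request if some partition satisfies it along with all those accepted earlier. This holds exactly if no ``apart'' request lies within a connected component of the ``together'' requests. Let $\pi$ be the partition into the final components. It satisfies precisely the accepted requests.

Suppose that $\pi'$ dominates $\pi$, and take the first request that is satisfied by only one of them. As $\pi'$ satisfies all earlier accepted requests, this request cannot have been rejected. So $\pi$ satisfies it and $\pi'$ does not. The agent who made it is then worse off in $\pi'$, a contradiction.
\end{proof}

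\subsection{Fixed sets of values}

\begin{Th}\label{th:dich}
Let $\Lambda$ be a fixed set of integers, and consider the games with $v_i(j)\in\Lambda$ for all $i\ne j$. Finding a Pareto-optimal partition is NP-hard if $\Lambda$ contains a positive number, a negative number and zero. In every other case it can be done in polynomial time.
\end{Th}

\begin{proof}
The hardness is Theorem \ref{th:three}. If there is no negative value, then the grand coalition is best for everyone. If there is no positive value, then the partition into singletons is best for everyone. The case $0\notin\Lambda$ is the theorem of Aziz, Brandt and Seedig \cite{ABS10}, and is also covered by Theorem \ref{th:alg}.
\end{proof}

\section*{Final notes}

We determined the complexity of finding a Pareto-optimal partition in additively separable hedonic games. The results also separate two natural models with friends, enemies and neutral agents, where the values depend on the number of agents. If one enemy outweighs all friends, as with the values $-|N|,0,1$, then the proof of Theorem \ref{th:three} applies with $r=1$, and the problem is NP-hard. If one friend outweighs all enemies, as with the values $-1,0,|N|$, then the connected components of the friendship graph form a Pareto-optimal partition. Indeed, a dominating partition would have to keep everybody with all her friends, so it could only merge components, which helps nobody.

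Our proofs do not settle the same question for fractional hedonic games, where the utility is divided by the size of the coalition (see \cite{Bul}). There a trader is no longer indifferent when her coalition is merged with others. It would also be interesting to know whether the problem stays hard when every agent has a bounded number of friends and enemies.

\end{document}
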